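\documentclass[12pt]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\add}{Add}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\pfa{\textsf{\textup{PFA}}}
\newcommand\res{\mathbin{\upharpoonright}}
\newcommand\cat{{}^\smallfrown}
\newcommand\lex{<_{\mathrm{lex}}}
\newcommand\forces{\Vdash}
\newcommand\br{\blacktriangleright}
\newcommand\s{\subseteq}
\renewcommand\mid{\mathrel{|}\allowbreak}

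\title{A basis theorem for $\aleph_2$-Aronszajn lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Moore, the Aronszajn lines may have a two-element basis.
Inamdar and Rinot showed that if there is a special $\aleph_2$-Aronszajn tree,
then every basis for the $\aleph_2$-Aronszajn lines has size $2^{\aleph_2}$.
We prove that a basis theorem at $\aleph_2$ is nevertheless possible:
the existence of an $\aleph_2$-Aronszajn line that embeds into all $\aleph_2$-Aronszajn lines is equiconsistent with a weakly compact cardinal.
More generally, the least size of a basis can be any positive integer, even in the presence of the higher form $\mho(S^2_1,\omega_1)$ of Moore's guessing principle.
The models are obtained by adding a tree together with many generic self-embeddings, in such a way that adding a branch through the tree restores the tree property.
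\end{abstract}
\maketitle

\section{Introduction}
Moore's five-element basis for the uncountable linear orders \cite{Moo06} rests on his proof that, under $\pfa$,
every Aronszajn line contains a copy of a fixed Countryman line or of its reverse.
Two lines are needed here, since a Countryman line has no uncountable suborder in common with its reverse.
This paper is about the corresponding problem at higher cardinals.

\begin{defn}
Let $\kappa$ be a regular uncountable cardinal.
A \emph{$\kappa$-Aronszajn line} is a linear order of size $\kappa$ that has no strictly monotone sequence of length $\kappa$,
and in which no suborder of size $\kappa$ has a dense subset of size less than $\kappa$.\footnote{We call $D\s X$ dense in $X$ if it meets the closed interval $[x,y]$ for all $x<y$ in $X$. Using nonempty open intervals instead leads to the same class of lines.}
A \emph{basis} for the $\kappa$-Aronszajn lines is a family of such lines with the property that every $\kappa$-Aronszajn line contains a copy of one of them.
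\end{defn}

By Mitchell \cite{Mit72}, there may be no $\aleph_2$-Aronszajn lines at all.
The question is whether the class can be nonempty and still have a small basis.
This is a test question in the search for higher forcing axioms (see \cite[\S1]{IR24}), and two bodies of work suggest a negative answer.

The first concerns guessing principles. At $\aleph_1$, a two-element basis is ruled out by Moore's principle $\mho$ \cite{Moo08}.
Writing $S^2_1$ for $\{\delta<\omega_2\mid\operatorname{cf}(\delta)=\omega_1\}$, we use the following higher form of it, taken from \cite{Fel24}.

\begin{defn}
$\mho(S^2_1,\theta)$ holds if one can choose, for each $\delta\in S^2_1$, a club $C_\delta\s\delta$ of order-type $\omega_1$ and a map $h_\delta:\delta\rightarrow\theta$ so that:
\begin{itemize}
\item $h_\delta(\alpha)=h_\delta(\min(C_\delta\setminus\alpha))$ whenever $\alpha<\delta$;
\item each cofinal $A\s\omega_2$ admits a $\delta\in S^2_1$ such that, for all $\tau<\theta$, the set of $\alpha\in A\cap\delta$ with $\min(C_\delta\setminus\alpha)\in S^2_1$ and $h_\delta(\alpha)=\tau$ is cofinal in $\delta$.
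\end{itemize}
\end{defn}

Shelah proved $\mho(S^2_1,\omega)$ in $\zfc$, and $\mho(S^2_1,\omega_1)$ follows from the continuum hypothesis (see \cite{IR22}).
The possible failure of $\mho(S^2_1,\omega_1)$ is the subject of Feldman's preprint \cite{Fel24}, which was the starting point for the present work.

The second is the non-structure theory of Inamdar and Rinot \cite{IR24}.
They proved that if there is an $\aleph_2$-Aronszajn line, then some such line contains no $\aleph_2$-Countryman line.
They also proved that if there is a \emph{special} $\aleph_2$-Aronszajn tree, then no basis has size less than $2^{\aleph_2}$.
This leaves the case in which there are $\aleph_2$-Aronszajn trees, but no special ones.
We show that in this case the basis may be even smaller than Moore's.

\begin{thma}
The following are equiconsistent over $\zfc$:
\begin{enumerate}
\item There is a weakly compact cardinal.
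\item There is an $\aleph_2$-Aronszajn line that embeds into every $\aleph_2$-Aronszajn line.
\end{enumerate}
\end{thma}

The forcing direction is a special case of the next theorem, in which $\add(\kappa,1)$ is the poset for adding a Cohen subset of $\kappa$.

\begin{thmb}
Suppose that $\kappa=\kappa^{<\kappa}$ is uncountable, and that $\add(\kappa,1)$ forces that there are no $\kappa$-Aronszajn trees.
Let $n$ be a positive integer.
Then, in some forcing extension with no new sequences of ordinals of length less than $\kappa$,
the least size of a basis for the $\kappa$-Aronszajn lines is exactly $n$.
If $\kappa=\aleph_2$, then $\diamondsuit(S^2_1)$ and $\mho(S^2_1,\omega_1)$ hold in this extension.
\end{thmb}

Thus the special tree cannot be replaced by an arbitrary $\aleph_2$-Aronszajn tree in the theorem of Inamdar and Rinot,
and the higher form of $\mho$, unlike $\mho$ itself, is no obstacle to a two-element basis.
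Theorem~B applies to $\aleph_2$ in any model of $\pfa$, so that our basis can coexist with Moore's.
It also applies to suitable inaccessible cardinals and successors of singular cardinals (see Remark~\ref{instances}).

For $n=1$, the line is the lexicographic ordering of a generic $\kappa$-Aronszajn tree $T$ with two features.
First, forcing with $T$ adds a cofinal branch through every $\kappa$-tree.
Given a $\kappa$-Aronszajn line $K$, this provides a $T$-name for a new cut in $K$,
and hence a rule which splits each node of $T$ into two extensions that force the cut to lie on opposite sides of some point of $K$.
Second, every such rule is followed by some self-embedding of $T$.
The points of $K$ met along this embedding form a copy of our line.
To get the two features at once, we add $\kappa^+$ many self-embeddings by an iteration which becomes $\kappa$-closed when a branch of $T$ is added.
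At a limit step, the new level of the tree is the orbit of this one branch under the embeddings being built.

The tree is added as in Kunen's construction of a Souslin tree that resurrects weak compactness \cite{Kun78}.
Iterations that become closed after a thread is added are familiar from the study of stationary reflection; see, e.g., \cite{CFM01}.
Aronszajn lines that embed into all of their \emph{own} suborders of full size were constructed from guessing principles
by Baumgartner \cite{Bau82} and by Cummings, Eisworth and Moore \cite{CEM24}.

\subsection{Organization of this paper}
In Section~\ref{sec2}, we reduce the embedding of lines to the embedding of binary trees.

In Section~\ref{sec3}, we define the iteration.

In Section~\ref{sec4}, we prove that it becomes $\kappa$-closed once a branch is added.

In Section~\ref{sec5}, we establish the chain condition and deduce the two features of $T$ mentioned above.

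In Section~\ref{sec6}, we determine all the branches that $T$ adds to itself, and conclude that $T$ is Aronszajn.

In Section~\ref{sec7}, we prove Theorems A and B.

\section{Background on trees and lines}\label{sec2}

Throughout, $\kappa$ is a regular uncountable cardinal. The material in this section is standard.

A \emph{tree of sequences} is a nonempty set $T\s{}^{<\kappa}\omega$ closed under initial segments. It is a \emph{binary tree} if $T\s{}^{<\kappa}2$.
We write $T_\xi:=\{t\in T\mid\dom(t)=\xi\}$, and define $T_{<\xi}$ and $T_{\le\xi}$ similarly.
Such a $T$ is a \emph{$\kappa$-tree} if $0<|T_\xi|<\kappa$ for all $\xi<\kappa$.
A \emph{cofinal branch} is a function on $\kappa$ all of whose proper initial segments lie in $T$, and a $\kappa$-tree without one is \emph{$\kappa$-Aronszajn}.
The \emph{cone} of $s\in T$ is $\{t\in T\mid s\s t\}$.
We write $s\perp t$ if $s$ and $t$ are $\s$-incomparable.
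In this case $\Delta(s,t)$ is the first place where they differ, and $s\wedge t:=s\res\Delta(s,t)$.

For $s\neq t$, let $s\lex t$ iff $s\cat\frac12$ is smaller than $t\cat\frac12$ at the first place where these two sequences differ.
This is a linear order in which all cones are convex. In a binary tree, $s$ lies between the cone of $s\cat0$ and the cone of $s\cat1$.

\begin{lemma}\label{treetoline}
If $T\s{}^{<\kappa}\omega$ is a $\kappa$-Aronszajn tree, then $(T,\lex)$ is a $\kappa$-Aronszajn line.
\end{lemma}
\begin{proof}
Suppose that $\langle t_i\mid i<\kappa\rangle$ is strictly monotone.
For each $\xi<\kappa$, the cone of some $s_\xi\in T_\xi$ contains $\kappa$ many terms of the sequence, and hence a tail of it.
So $\bigcup_{\xi<\kappa}s_\xi$ is a cofinal branch, which is impossible.

Next, let $D\s X\s T$ with $|D|<|X|=\kappa$. Fix $\xi<\kappa$ with $D\s T_{<\xi}$.
Some two elements of $X$ lie in the cone of the same node of $T_\xi$, and the closed interval between them misses $D$.
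\end{proof}

\begin{defn}
Let $K=(\kappa,<_K)$ be a $\kappa$-Aronszajn line. For $\eta<\kappa$, define $c_\eta:\eta\rightarrow2$ by $c_\eta(\xi)=1$ iff $\xi<_K\eta$.
The \emph{tree of cuts} of $K$ is
$$S(K):=\{c_\eta\res\alpha\mid\alpha\le\eta<\kappa\}.$$
\end{defn}

\begin{lemma}\label{linetotree}
$S(K)$ is a binary $\kappa$-Aronszajn tree.
\end{lemma}
\begin{proof}
If level $\alpha$ had size $\kappa$, we could pick $Y\s\kappa\setminus\alpha$ of size $\kappa$ on which $\eta\mapsto c_\eta\res\alpha$ is injective.
Then $\alpha$ would be dense in the suborder $\alpha\cup Y$.

If $d$ were a cofinal branch, we could pick an increasing sequence of ordinals $\langle\eta_i\mid i<\kappa\rangle$ such that $c_{\eta_j}(\eta_i)=d(\eta_i)$ for all $i<j<\kappa$.
A subsequence of length $\kappa$ on which $d$ is constant would be monotone in $K$.
\end{proof}

\begin{defn}
For binary trees $T$ and $S$, a \emph{copy of $T$ in $S$} is a map $f:T\rightarrow S$ such that $f(s)\cat i\s f(t)$ whenever $s\cat i\s t$.
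\end{defn}

Note that if $f$ is a copy and $s\perp t$, then $f(s)\perp f(t)$ and $f(s)\wedge f(t)=f(s\wedge t)$.

\begin{lemma}\label{copytoline}
Suppose that every node of a binary tree $T$ has two immediate successors, and that $f$ is a copy of $T$ in $S(K)$.
Then $(T,\lex)$ embeds into $K$.
\end{lemma}
\begin{proof}
Let $g(t):=\dom(f(t))$. Suppose that $s\cat1\s t$, and pick $\eta$ with $f(t\cat0)\s c_\eta$.
Then $c_\eta(g(s))=1$ and $c_\eta(g(t))=0$, so that $g(s)<_K\eta<_Kg(t)$.
Symmetrically, $s\cat0\s t$ implies $g(t)<_Kg(s)$.
Finally, if $s\perp t$ and $s\lex t$, then the two preceding cases give $g(s)<_Kg(s\wedge t)<_Kg(t)$.
\end{proof}

A poset is \emph{$\kappa$-closed} if every decreasing sequence of length less than $\kappa$ has a lower bound.

\begin{fact}[folklore; cf.~{\cite[\S14]{Cum10}}]\label{cohen}
If $\kappa^{<\kappa}=\kappa$, then every $\kappa$-closed poset of size $\kappa$ in which each condition has two incompatible extensions is forcing equivalent to $\add(\kappa,1)$.
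\end{fact}

\section{The iteration}\label{sec3}

\begin{conv}\label{conv}
Until the end of Subsection~\ref{finitely}, we assume that $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$, and we fix $k<\omega$.
The basis will have $k+1$ elements, so only $k=0$ is needed for Theorem~A.
If $k>0$ and $\xi=\lambda+l$, with $\lambda$ zero or a limit and $l<\omega$, then $[\xi]$ denotes the remainder of $l$ modulo $k$.
\end{conv}

\begin{defn}
For sequences $s,t$ with $\dom(s)\le\dom(t)$, let $s*t$ be the result of replacing the initial segment $t\res\dom(s)$ of $t$ by $s$.
A binary tree $U$ is \emph{homogeneous} if:
\begin{itemize}
\item $s*t\in U$ for all $s,t\in U$ with $\dom(s)\le\dom(t)$;
\item $t\cat0,t\cat1\in U$ whenever $t\in U_\xi$ and $U_{\xi+1}\neq\emptyset$.
\end{itemize}
A \emph{stump} is a homogeneous tree of size less than $\kappa$ that has a last nonempty level, called its \emph{top level}.
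\end{defn}

In a homogeneous tree, every node extends to every higher nonempty level.

\begin{defn}
A \emph{rule} on a binary tree $T$ is a map $\sigma:\kappa\times T\times2\rightarrow T$ such that
$\sigma(\xi,x,0)$ and $\sigma(\xi,x,1)$ are always incomparable extensions of $x$.
A map $e$ from a downward closed subset of $T$ into $T$ \emph{follows} $\sigma$ if
$$\sigma(\dom(s),e(s),i)\s e(t)\quad\text{whenever}\quad s\cat i\s t\in\dom(e).$$

If $k=0$, then every rule is \emph{admissible}.
If $k>0$, then $\sigma$ is \emph{admissible} iff there is a permutation $\pi$ of $k$ such that, for all $\xi$ and $x$,
$$\sigma(\xi,x,0)\lex\sigma(\xi,x,1)\quad\text{and}\quad[\Delta(\sigma(\xi,x,0),\sigma(\xi,x,1))]=\pi([\xi]).$$
\end{defn}

The \emph{default rule} sends $(\xi,x,i)$ to $x'\cat i$, where $x'=x$ if $k=0$,
and otherwise $x'$ is obtained by appending to $x$ the least number of zeros that makes $[\dom(x')]=[\xi]$.
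It is an admissible rule on any binary tree in which every node has two immediate successors.

Any map $e$ that follows a rule satisfies
\begin{equation}\tag{$\star$}
s\subsetneq t\implies e(s)\subsetneq e(t),\qquad\qquad s\perp t\implies e(s)\perp e(t).
\end{equation}
In particular, $\dom(e(t))\ge\dom(t)$.

\begin{defn}
An \emph{approximation} over a stump $U$ is a map $e:U_{\le\gamma}\rightarrow U$, where $U_\gamma\neq\emptyset$, that sends $U_\gamma$ into the top level of $U$.
We call $\gamma$ the \emph{length} of $e$.
If $e'$ is an approximation over a stump that end-extends $U$, then $e'\le e$ means that:
\begin{itemize}
\item the length of $e'$ is at least $\gamma$;
\item $e'(t)=e(t)$ for all $t\in U_{<\gamma}$;
\item $e'(t)\supseteq e(t)$ for all $t\in U_\gamma$.
\end{itemize}
\end{defn}

So the values of $e$ below level $\gamma$ are final, while those on level $\gamma$ may still grow.

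\begin{defn}\label{iteration}
Fix $\phi:\kappa^+\rightarrow H_{\kappa^+}$ that takes every value in $H_{\kappa^+}$ cofinally often.
By recursion on $\alpha\le\kappa^+$, we define a poset $\mathbb P_\alpha$ and, if $\alpha<\kappa^+$, a $\mathbb P_\alpha$-name $\dot\sigma_\alpha$.

A condition in $\mathbb P_\alpha$ is a pair $p=\langle T^p,\langle e^p_\beta\mid\beta\in a^p\rangle\rangle$ such that:
\begin{enumerate}
\item[(a)] $T^p$ is a stump, whose top level is denoted by $T^p_{\delta^p}$;
\item[(b)] $a^p\in[\alpha]^{<\kappa}$, and each $e^p_\beta$ is an approximation over $T^p$, whose length is denoted by $\gamma^p_\beta$;
\item[(c)] for each $\beta\in a^p$, the pair $p\res\beta:=\langle T^p,\langle e^p_\eta\mid\eta\in a^p\cap\beta\rangle\rangle$ is a condition in $\mathbb P_\beta$ that forces $e^p_\beta$ to follow $\dot\sigma_\beta$.
\end{enumerate}
Let $q\le p$ iff $T^q_{\le\delta^p}=T^p$, $a^q\supseteq a^p$, and $e^q_\beta\le e^p_\beta$ for all $\beta\in a^p$.

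Let $\dot T$ name the union of the stumps occurring in the generic filter.
Let $\dot\sigma_\alpha$ name the interpretation of $\phi(\alpha)$, provided that $\phi(\alpha)$ is a $\mathbb P_\alpha$-name
and its interpretation is an admissible rule on $\dot T$. In all other cases, $\dot\sigma_\alpha$ names the default rule.

Finally, $\mathbb P:=\mathbb P_{\kappa^+}$.
\end{defn}

By Clause~(c), each $e^p_\beta$ satisfies $(\star)$.
For $\beta\le\alpha$ we have $\mathbb P_\beta\s\mathbb P_\alpha$, and $p\mapsto p\res\beta$ is an order-preserving map from $\mathbb P_\alpha$ to $\mathbb P_\beta$ which is the identity on $\mathbb P_\beta$.

\begin{lemma}\label{amalgam}
Suppose that $\beta\le\alpha\le\kappa^+$, that $p\in\mathbb P_\alpha$, and that $q\in\mathbb P_\beta$ extends $p\res\beta$.
Then there is $r\le p$ in $\mathbb P_\alpha$ with $r\res\beta=q$.
Consequently, $\mathbb P_\beta$ is a complete suborder of $\mathbb P_\alpha$.
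\end{lemma}
\begin{proof}
Fix $z$ in the top level of $T^q$. Let $r\res\beta:=q$ and $a^r:=a^q\cup a^p$.
For $\eta\in a^p\setminus\beta$, let $e^r_\eta$ have the same domain as $e^p_\eta$, and set
$$e^r_\eta(t):=\begin{cases}e^p_\eta(t),&\dom(t)<\gamma^p_\eta;\\ e^p_\eta(t)*z,&\dom(t)=\gamma^p_\eta.\end{cases}$$
If $s\cat i\s t\in\dom(e^r_\eta)$, then $e^r_\eta(s)=e^p_\eta(s)$ and $e^r_\eta(t)\supseteq e^p_\eta(t)$.
So $e^r_\eta$ follows every rule that $e^p_\eta$ follows.
By induction on $\eta\le\alpha$, it follows that $r\res\eta$ is a condition extending $p\res\eta$.
\end{proof}

Adding $t\cat0$ and $t\cat1$ for all $t$ in the top level of a stump produces a stump.
So, by the case $\beta=0$ of the lemma, every $p\in\mathbb P_\alpha$ has an extension $q$ with $\delta^q=\delta^p+1$.
In particular, each $\dot\sigma_\alpha$ is forced to be an admissible rule on $\dot T$.

\section{The closure}\label{sec4}

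\subsection{Lower bounds}
A decreasing sequence in $\mathbb P_\alpha$ has a lower bound as soon as the union of its stumps has a single branch.
We will need to know the top level of this lower bound exactly.

\begin{lemma}\label{limit}
Suppose that $\rho<\kappa$ is a limit ordinal, that $\langle p_j\mid j<\rho\rangle$ is decreasing in $\mathbb P_\alpha$, and that $\delta:=\sup_{j<\rho}\delta^{p_j}$ is not attained.
Put $U:=\bigcup_{j<\rho}T^{p_j}$ and $a:=\bigcup_{j<\rho}a^{p_j}$. Let $[U]$ be the set of all $x:\delta\rightarrow2$ whose proper initial segments lie in $U$.
For $\beta\in a$ and $x\in[U]$, let
$$\hat e_\beta(x):=\bigcup\{e^{p_j}_\beta(x\res\gamma^{p_j}_\beta)\mid j<\rho\ \&\ \beta\in a^{p_j}\}.$$
Then $[U]$ is closed under the maps $\hat e_\beta$ for $\beta\in a$, and under the maps $x\mapsto s*x$ for $s\in U$.
If $b\in[U]$, and $B$ is the closure of $\{b\}$ under all these maps, then the sequence has a lower bound $q$ with $T^q=U\cup B$.
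\end{lemma}
\begin{proof}
By $(\star)$ and the definition of the ordering, the nodes $e^{p_j}_\beta(x\res\gamma^{p_j}_\beta)$ form a chain, and the one with index $j$ has domain $\delta^{p_j}$.
So $\hat e_\beta(x)\in[U]$. Also $s*x\in[U]$, since the stumps are homogeneous.

As $U$ and $a$ have size less than $\kappa$, so does $B$. Hence $T^q:=U\cup B$ is a stump that end-extends each $T^{p_j}$.
Let $a^q:=a$. Given $\beta\in a$, we consider only those $j$ with $\beta\in a^{p_j}$, and write $e_j:=e^{p_j}_\beta$ and $\gamma_j:=\gamma^{p_j}_\beta$.
Put $\gamma:=\sup_j\gamma_j$, so that $\gamma\le\delta$, and define $e=e^q_\beta$ on $T^q_{\le\gamma}$ as follows.
\begin{itemize}
\item[$\br$] If $\dom(t)<\gamma$, let $e(t)$ be the common value of $e_j(t)$ for those $j$ with $\gamma_j>\dom(t)$.
\item[$\br$] If $\dom(t)=\gamma$, pick $x\in B$ extending $t$, and let $e(t):=\hat e_\beta(x)$. This belongs to $B$ and depends only on $t$.
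\end{itemize}
Then $e$ is an approximation over $T^q$, and $e_j(t')\s e(t)$ whenever $t'\in\dom(e_j)$ and $t'\s t\in\dom(e)$. In particular, $e\le e_j$ for all $j$.

We check by induction on $\beta\le\alpha$ that $q\res\beta$ is a condition; it then extends every $p_j\res\beta$.
Only Clause~(c) is at issue. So let $\beta\in a$, keep the above notation, and suppose that $s\cat i\s t\in\dom(e)$.
Pick $j$ with $\gamma_j>\dom(s)$. Then $e(s)=e_j(s)$, so $p_j\res\beta$ forces
$$\dot\sigma_\beta(\dom(s),e(s),i)\s e_j(s\cat i)\s e(t),$$
and therefore so does $q\res\beta$.
\end{proof}

\begin{defn}
For $\alpha\le\kappa^+$, let $\mathbb R_\alpha$ consist of all pairs $(p,b)$ with $p\in\mathbb P_\alpha$ and $b$ in the top level of $T^p$.
Let $(q,c)\le(p,b)$ iff $q\le p$ and $c\supseteq b$.
\end{defn}

When forcing with a tree, we order it by reverse inclusion. Thus $\mathbb R_\alpha$ is a dense subset of $\mathbb P_\alpha*\dot T$.

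\begin{cor}\label{closed}
For every $\alpha\le\kappa^+$, $\mathbb R_\alpha$ is $\kappa$-closed.
In particular, $\mathbb P_\alpha*\dot T$ adds no sequences of ordinals of length less than $\kappa$.
\end{cor}
\begin{proof}
Let $\langle(p_j,b_j)\mid j<\rho\rangle$ be decreasing, with $\rho<\kappa$ a limit ordinal, and put $b:=\bigcup_{j<\rho}b_j$.
If $\sup_j\delta^{p_j}$ is not attained, then Lemma~\ref{limit} provides a lower bound $(q,b)$.

Otherwise, we may assume that all the stumps are equal.
Then no approximation changes once it has appeared: its values on the last level of its domain are maximal nodes, so they cannot grow, and by $(\star)$ its length cannot grow either.
The common stump, together with all these approximations, forms a condition $q$, as is seen by induction on its restrictions. Again $(q,b)$ is a lower bound.
\end{proof}

\subsection{The generic objects}
If $(p,b)\in\mathbb R_\alpha$ and $q\le p$, then $(q,c)\le(p,b)$ for some $c$.
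So, by carrying a top node along, we can extend a condition of $\mathbb P_\alpha$ successively fewer than $\kappa$ many times and find lower bounds at all limit steps.
In particular, fewer than $\kappa$ many dense open subsets of $\mathbb P_\alpha$ have a dense intersection.

\begin{lemma}\label{density}
For all $p\in\mathbb P_\alpha$ and $\varepsilon<\kappa$, there is $q\le p$ such that $\delta^q\ge\varepsilon$, and $\gamma^q_\beta\ge\varepsilon$ for all $\beta\in a^p$.
\end{lemma}
\begin{proof}
We already know how to increase $\delta^p$. By the preceding paragraph, it suffices to show how to increase a single $\gamma^p_\beta$ by one.

Write $e:=e^p_\beta$ and $\gamma:=\gamma^p_\beta$.
Find $q\le p\res\beta$ in $\mathbb P_\beta$ and nodes $x_{t,i}\in T^q$ such that $q\forces\dot\sigma_\beta(\gamma,e(t),i)=x_{t,i}$ for all $t\in T^p_\gamma$ and $i<2$.
Since $x_{t,i}$ properly extends $e(t)$, we have $\delta^q>\delta^p\ge\gamma$.
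Fix $z$ in the top level of $T^q$, and extend $e$ to $T^q_{\le\gamma+1}$ by letting $e'(t\cat i):=x_{t,i}*z$.
Then $e'$ is an approximation over $T^q$, $e'\le e$, and $q$ forces $e'$ to follow $\dot\sigma_\beta$.
Adding $e'$ to $q$ at coordinate $\beta$ gives a condition of $\mathbb P_{\beta+1}$ below $p\res(\beta+1)$. Now apply Lemma~\ref{amalgam}.
\end{proof}

\begin{notation}
From here on, $G$ is $\mathbb P$-generic over $V$, $G_\alpha:=G\cap\mathbb P_\alpha$, and $T$ and $\sigma_\beta$ are the interpretations of $\dot T$ and $\dot\sigma_\beta$.
For $\beta\in\bigcup_{p\in G}a^p$ and $t\in T$, let $e_\beta(t)$ be the common value of $e^p_\beta(t)$ for those $p\in G$ with $\beta\in a^p$ and $\gamma^p_\beta>\dom(t)$.
\end{notation}

By Lemma~\ref{density}, $T$ is a homogeneous $\kappa$-tree, and $e_\beta:T\rightarrow T$ follows $\sigma_\beta$. Note that $T\in V[G_0]$.

\section{The chain condition}\label{sec5}

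\begin{lemma}\label{cc}
$\mathbb P$ has the $\kappa^+$-cc, and $|\mathbb R_\alpha|=\kappa$ for every $\alpha<\kappa^+$.
\end{lemma}
\begin{proof}
Since $\kappa^{<\kappa}=\kappa$, there are just $\kappa$ many stumps and approximations. This gives the second assertion.
By the $\Delta$-system lemma, it also shows that among any $\kappa^+$ conditions there are two, $p$ and $q$, with $T^p=T^q$ and $e^p_\beta=e^q_\beta$ for all $\beta\in a^p\cap a^q$.
Let $r$ consist of the common stump and the approximations of both conditions.
By induction on $\beta\le\kappa^+$, $r\res\beta$ is a condition extending $p\res\beta$ and $q\res\beta$.
\end{proof}

So $\mathbb P$ preserves cofinalities. Furthermore, if $X\in V\cap H_{\kappa^+}$, then every subset of $X$ in $V[G]$ has a name in $H_{\kappa^+}$ that is a $\mathbb P_\alpha$-name for some $\alpha<\kappa^+$.
As ${}^{<\kappa}2$ is the same in $V$ and in $V[G]$, this applies to all binary trees and all rules.
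We can now derive the two features promised in the introduction.

\begin{lemma}\label{flexible}
In $V[G]$, for every admissible rule $\sigma$ on $T$ and every $r\in T$, there is $e:T\rightarrow T$ that follows $\sigma$ and takes all its values in the cone of $r$.
\end{lemma}
\begin{proof}
Fix $\alpha<\kappa^+$ and a $\mathbb P_\alpha$-name $\tau\in H_{\kappa^+}$ for $\sigma$.
Suppose that $p$ is any condition with $r\in T^p$. Choose $\beta>\max\{\alpha,\sup(a^p)\}$ with $\phi(\beta)=\tau$, and a top node $z$ of $T^p$ extending $r$.
We may extend $p$ by placing at coordinate $\beta$ the approximation of length $0$ that sends $\emptyset$ to $z$.

By genericity, there is therefore $\beta>\alpha$ such that $\phi(\beta)=\tau$, $e_\beta$ is defined, and $r\s e_\beta(\emptyset)$.
Being an admissible rule on $T$ is absolute between $V[G_\beta]$ and $V[G]$. So $\sigma_\beta=\sigma$, and $e:=e_\beta$ is as required.
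\end{proof}

\begin{lemma}\label{resurrect}
Suppose that, in $V$, $\add(\kappa,1)$ forces that there are no $\kappa$-Aronszajn trees.
Then, for every binary $\kappa$-tree $S$ of $V[G]$, $T$ forces over $V[G]$ that $S$ has a cofinal branch.
\end{lemma}
\begin{proof}
Fix $\alpha<\kappa^+$ with $S\in V[G_\alpha]$, and let $b$ be a $T$-generic branch over $V[G]$.
Then $b$ is generic over $V[G_\alpha]$ as well, so that $V[G_\alpha][b]$ is an extension of $V$ by $\mathbb R_\alpha$.
Every condition $(p,c)$ of $\mathbb R_\alpha$ has incompatible extensions of the form $(q,c\cat0)$ and $(q,c\cat1)$.
By Corollary~\ref{closed}, Lemma~\ref{cc} and Fact~\ref{cohen}, $\mathbb R_\alpha$ is equivalent to $\add(\kappa,1)$.
Hence the $\kappa$-tree $S$ has a cofinal branch in $V[G_\alpha][b]\s V[G][b]$.
\end{proof}

\section{The branches}\label{sec6}

It remains to see that the iteration does not add a cofinal branch through $T$. We prove a stronger statement, which will also serve to tell the members of the basis apart.

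\begin{defn}
For $p\in\mathbb P$, let $W^p$ be the set of finite words over the disjoint union of $a^p$ and $T^p$.
Suppose that $p\in G$, $w\in W^p$, and $y\in T$ satisfies $\dom(y)\ge\delta^p$.
Define $w(y)$ by applying the letters of $w$ to $y$ one after the other,
where a letter $\beta\in a^p$ acts as $e_\beta$, and a letter $s\in T^p$ acts as $x\mapsto s*x$.
\end{defn}

No letter decreases the domain of a node, so $w(y)$ is a well-defined element of $T$, and $y\s y'$ implies $w(y)\s w(y')$.
Thus, if $b$ is a cofinal branch of $T$, then so is $w(b):=\bigcup\{w(b\res\xi)\mid\delta^p\le\xi<\kappa\}$.

\begin{lemma}\label{words}
Let $p\in G$ and $w\in W^p$.
\begin{enumerate}
\item If $y\perp y'$ and $\Delta(y,y')\ge\delta^p$, then $w(y)\perp w(y')$ and $\Delta(w(y),w(y'))\ge\delta^p$.
\item If $k>0$, then there is a permutation $\pi_w$ of $k$ such that, for all $y\lex y'$ as in (1),
$$w(y)\lex w(y')\quad\text{and}\quad[\Delta(w(y),w(y'))]=\pi_w([\Delta(y,y')]).$$
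\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to consider a single letter. A letter $s\in T^p$ changes $y$ and $y'$ in the same way, and only below $\delta^p$.
For a letter $\beta\in a^p$, let $u:=y\wedge y'$, and say that $u\cat0\s y$ and $u\cat1\s y'$.
Then $e_\beta(y)$ and $e_\beta(y')$ extend $\sigma_\beta(\dom(u),e_\beta(u),0)$ and $\sigma_\beta(\dom(u),e_\beta(u),1)$, respectively.
These are incomparable extensions of $e_\beta(u)$, whose domain is at least $\delta^p$. This gives (1), and (2) follows from the admissibility of $\sigma_\beta$.
\end{proof}

\begin{thm}\label{branches}
Let $b$ be a $T$-generic branch over $V[G]$.
Then every cofinal branch of $T$ in $V[G][b]$ equals $w(b)$ for some $p\in G$ and $w\in W^p$.
\end{thm}
\begin{proof}
Suppose that $(p_0,b_0)\in\mathbb R_{\kappa^+}$ forces $\dot d$ to be a counterexample.
Working in $V$, we construct a decreasing sequence $\langle(p_n,b_n)\mid n<\omega\rangle$, together with nodes $y_n$, ordinals $\varepsilon_n<\kappa$ and functions $d_n:\varepsilon_n\rightarrow2$, such that:
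\begin{enumerate}
\item[(i)] $b_n\s y_n\s b_{n+1}$;
\item[(ii)] $\delta^{p_{n+1}}\ge\varepsilon_n$, and $\gamma^{p_{n+1}}_\beta\ge\varepsilon_n$ for all $\beta\in a^{p_n}$;
\item[(iii)] $(p_{n+1},b_{n+1})$ forces that $d_n\s\dot d$, and that $\dom(w(y_n))<\varepsilon_n$ and $w(y_n)\nsubseteq d_n$ for all $w\in W^{p_n}$.
\end{enumerate}
To see that step $n$ is possible, consider a generic extension $V[G][b]$ below $(p_n,b_n)$, and let $d$ interpret $\dot d$.
There $\kappa$ is regular, $|W^{p_n}|<\kappa$, and $w(b)\neq d$ for all $w\in W^{p_n}$.
So a long enough initial segment $y_n$ of $b$ extends $b_n$ and satisfies $w(y_n)\nsubseteq d$ for all these $w$.
Take $\varepsilon_n<\kappa$ above the domains of all the nodes $w(y_n)$, and let $d_n:=d\res\varepsilon_n$.
By Lemma~\ref{density}, some condition $(p_{n+1},b_{n+1})$ in the generic filter is as required.

By (ii) and (iii), for $w\in W^{p_n}$, the node $w(y_n)$ is correctly computed by using $e^{p_{n+1}}_\beta$ in place of $e_\beta$. So we may speak of it in $V$.
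Applying (iii) to the empty word gives $\delta^{p_n}<\varepsilon_n\le\delta^{p_{n+1}}$.
Hence $\delta:=\sup_n\delta^{p_n}$ is not attained, and $b^*:=\bigcup_nb_n$ and $d^*:=\bigcup_nd_n$ are functions on $\delta$.
Apply Lemma~\ref{limit} to $\langle p_n\mid n<\omega\rangle$ and $b^*$, obtaining a lower bound $q$ with top level $B$.

We claim that $d^*\notin B$. Each $x\in B$ is obtained by applying to $b^*$ the letters of some $w\in\bigcup_nW^{p_n}$, with a letter $\beta$ now acting as $\hat e_\beta$.
Say that $w\in W^{p_n}$. Then $w(y_n)\s x$, by induction on the length of $w$.
Indeed, $y_n\s b^*$. Moreover, if $y\s x'\in B$ and $\delta^{p_n}\le\dom(y)<\varepsilon_n$, then $s*y\s s*x'$ for all $s\in T^{p_n}$, and
$$e^{p_{n+1}}_\beta(y)\s e^{p_{n+1}}_\beta(x'\res\gamma^{p_{n+1}}_\beta)\s\hat e_\beta(x')$$
for all $\beta\in a^{p_n}$. On the other hand, $w(y_n)\nsubseteq d^*$ by (iii). So $x\neq d^*$.

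Now $(q,b^*)$ forces that $\dot d\res\delta=d^*\notin\dot T$. But $\dot d$ was forced to be a cofinal branch of $\dot T$.
\end{proof}

\begin{cor}\label{aronszajn}
In $V[G]$, $T$ is a $\kappa$-Aronszajn tree.
\end{cor}
\begin{proof}
Suppose that $d\in V[G]$ is a cofinal branch. Let $p\in G$ and $w\in W^p$.
For $y\in T$ with $\dom(y)\ge\delta^p$, the nodes $w(y\cat0)$ and $w(y\cat1)$ are incomparable by Lemma~\ref{words}, so one of them is not an initial segment of $d$.
By density, $w(b)\neq d$ whenever $b$ is generic over $V[G]$. As $p$ and $w$ were arbitrary, this contradicts Theorem~\ref{branches}.
\end{proof}

\section{Putting the pieces together}\label{sec7}

In the first two subsections we assume that, in $V$, $\add(\kappa,1)$ forces that there are no $\kappa$-Aronszajn trees.
We work in $V[G]$, and $\forces$ refers to forcing with $T$.

Given a binary $\kappa$-Aronszajn tree $S$, use Lemma~\ref{resurrect} to fix a $T$-name $\dot d$ for a cofinal branch of $S$.
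Call $u\in S$ a \emph{fork} of $x\in T$ if there are extensions $x_0,x_1$ of $x$ such that $x_i\forces u\cat i\s\dot d$ for both $i<2$.
Such $x_0$ and $x_1$ are necessarily incomparable.

\begin{lemma}\label{forks}
Every $x\in T$ has a fork. If $u$ is a fork of $x$ and $x\forces v\s\dot d$, then $v\s u$.
\end{lemma}
\begin{proof}
As $S$ has no cofinal branch, there is a least $\xi$ such that $x$ does not decide $\dot d(\xi)$. Then $x$ decides $\dot d\res\xi$, and the value is a fork of $x$.
For the second assertion, note that $v$ is comparable with both $u\cat0$ and $u\cat1$.
\end{proof}

\subsection{A single line}

\begin{thm}\label{one}
Suppose that $k=0$. For every binary $\kappa$-Aronszajn tree $S$ and every coloring $c:S\rightarrow\theta$ with $\theta<\kappa$,
there is a copy $f$ of $T$ in $S$ such that $c\circ f$ is constant.
\end{thm}
\begin{proof}
For $\tau<\theta$, let $O_\tau$ be the set of nodes of $T$ that have no fork of color $\tau$.
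These sets are open, and their intersection is empty by Lemma~\ref{forks}.
They cannot all be dense, since $T$ preserves the regularity of $\kappa$, so that some node on a generic branch would belong to all of them.
Thus, fix $\tau<\theta$ and $r\in T$ such that every $x\supseteq r$ has a fork $u(x)$ of color $\tau$.

For $x\supseteq r$, let $\sigma(\xi,x,i)$ be an extension of $x$ that forces $u(x)\cat i\s\dot d$. For other $x$, use the default rule.
Take $e$ as in Lemma~\ref{flexible}, and let $f(t):=u(e(t))$.
If $s\cat i\s t$, then $e(t)$ extends $\sigma(\dom(s),e(s),i)$, and hence forces $f(s)\cat i\s\dot d$.
Since $f(t)$ is a fork of $e(t)$, Lemma~\ref{forks} gives $f(s)\cat i\s f(t)$.
\end{proof}

\begin{cor}\label{onebasis}
If $k=0$, then $(T,\lex)$ is a $\kappa$-Aronszajn line that embeds into every $\kappa$-Aronszajn line.
\end{cor}
\begin{proof}
It is a $\kappa$-Aronszajn line by Corollary~\ref{aronszajn} and Lemma~\ref{treetoline}.
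Given a $\kappa$-Aronszajn line $K$, Lemma~\ref{linetotree} and Theorem~\ref{one} provide a copy of $T$ in $S(K)$. Now apply Lemma~\ref{copytoline}.
\end{proof}

The same model satisfies the higher version of the coloring statement for trees that underlies Moore's proof (see \cite{AS85} and \cite[\S4]{Moo06}).

\begin{cor}
Suppose that $k=0$. For every binary $\kappa$-Aronszajn tree $S$ and every coloring $c:S\rightarrow\theta$ with $\theta<\kappa$,
there is an antichain $X\s S$ of size $\kappa$ such that $c$ is constant on $\{x\wedge y\mid x\neq y\text{ in }X\}$.
\end{cor}
\begin{proof}
Let $e:T\rightarrow T$ follow the rule $(\xi,x,i)\mapsto x\cat0\cat i$.
Then $A:=\{e(t)\cat1\mid t\in T\}$ is an antichain of size $\kappa$ in $T$. Let $X:=f[A]$, with $f$ given by Theorem~\ref{one}.
\end{proof}

\subsection{Finitely many lines}\label{finitely}
Suppose now that $k>0$. For $m\le k$ and $t\in T$, let $\varphi_m(t)$ be obtained from $t$ by flipping the bits at those places $\xi$ with $[\xi]<m$.
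Let $s<_mt$ iff $\varphi_m(s)\lex\varphi_m(t)$, and put $\Lambda_m:=(T,<_m)$.
The tree $\varphi_m[T]$ is isomorphic to $T$. So $\Lambda_m$ is a $\kappa$-Aronszajn line, in which the cones of $T$ are convex.

\begin{lemma}\label{enough}
Every $\kappa$-Aronszajn line $K$ contains a copy of $\Lambda_m$ for some $m\le k$.
\end{lemma}
\begin{proof}
Let $\dot d$ name a cofinal branch of $S(K)$. For $j<k$ and $\epsilon<2$, say that a fork $u$ of $x$ has \emph{type $(j,\epsilon)$}
if there are incomparable extensions $x_0\lex x_1$ of $x$ such that $[\Delta(x_0,x_1)]=j$ and
$$x_0\forces u\cat\epsilon\s\dot d\qquad\text{and}\qquad x_1\forces u\cat(1-\epsilon)\s\dot d.$$

For each $j<k$, every $x$ has a fork of type $(j,0)$ or $(j,1)$.
To see this, extend $x$ to a node $y$ with $[\dom(y)]=j$, and let $v$ be a fork of $y\cat0$.
Extend $y\cat1$ to a node $x_1$ that decides $\dot d\res(\dom(v)+1)$ to be some $v_1$.
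Choose $v_0\in\{v\cat0,v\cat1\}$ different from $v_1$, and extend $y\cat0$ to a node $x_0$ that forces $v_0\s\dot d$.
Then $v_0\wedge v_1$ is as required.

If a node has no fork of type $(j,0)$, then neither do its extensions.
So, in $k$ steps, we find $r\in T$ and $\langle\epsilon_j\mid j<k\rangle$ such that every $x\supseteq r$ has a fork of type $(j,\epsilon_j)$ for every $j<k$.
Let $m:=|\{j<k\mid\epsilon_j=1\}|$, and fix a permutation $\pi$ of $k$ such that $\epsilon_{\pi(l)}=1$ iff $l<m$.

For $x\supseteq r$ and $\xi<\kappa$, put $j:=\pi([\xi])$, let $u(\xi,x)$ be a fork of $x$ of type $(j,\epsilon_j)$,
and let $\sigma(\xi,x,0)\lex\sigma(\xi,x,1)$ witness this.
For other $x$, let $\sigma(\xi,x,i):=y\cat i$ for some extension $y$ of $x$ with $[\dom(y)]=\pi([\xi])$, the same for both $i$.
Then $\sigma$ is admissible, so we may take $e$ as in Lemma~\ref{flexible}. Define $f:\varphi_m[T]\rightarrow S(K)$ by
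$$f(\varphi_m(t)):=u(\dom(t),e(t)).$$
Suppose that $\varphi_m(s)\cat i\s\varphi_m(t)$.
Then $t$ extends $s\cat(1-i)$ if $[\dom(s)]<m$, and extends $s\cat i$ otherwise.
In both cases, the choice of $\pi$ ensures that $e(t)\forces f(\varphi_m(s))\cat i\s\dot d$.
By Lemma~\ref{forks}, $f$ is a copy of $\varphi_m[T]$ in $S(K)$, and by Lemma~\ref{copytoline}, $\Lambda_m$ embeds into $K$.
\end{proof}

\begin{lemma}\label{needed}
If $m,m'\le k$ and $\Lambda_m$ embeds into $\Lambda_{m'}$, then $m=m'$.
\end{lemma}
\begin{proof}
Let $g:\Lambda_m\rightarrow\Lambda_{m'}$ be an embedding, and let $b$ be a $T$-generic branch over $V[G]$.
Put $J:=\{\xi<\kappa\mid b\res\xi<_mb\res(\xi+1)\}$.
If $\xi\in J$ and $\zeta\notin J$, then $b\res\xi<_mb\res\eta<_mb\res\zeta$ for any $\eta$ above both.
So, letting $I$ be the initial segment of $\Lambda_{m'}$ generated by $\{g(b\res\xi)\mid\xi\in J\}$, we have, for all $\xi<\kappa$,
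\begin{equation}\tag{$\dagger$}
g(b\res\xi)\in I\iff b\res\xi<_mb\res(\xi+1).
\end{equation}
Thus $b$ can be recovered from $I$ and $g$ by recursion, so that $I\notin V[G]$.

For each $\xi<\kappa$, the cone of some node of $T_\xi$ meets both $I$ and its complement.
Otherwise, $I$ would be determined by $I\cap T_{\le\xi}$, which lies in $V[G]$ by Corollary~\ref{closed}.
Since cones are convex, this node is unique. These nodes therefore form a cofinal branch $d$ of $T$.
By Theorem~\ref{branches}, $d=w(b)$ for some $p\in G$ and $w\in W^p$.
Fix $r\in T$ with $\dom(r)\ge\delta^p$ which forces this equality, for $I$ and $d$ defined from the generic branch as above.

Let $y\supseteq r$, and let $y^-<_my<_my^+$ be its two immediate successors.
By $(\dagger)$, $y^+$ forces that $g(y)\in I$. It also forces that the cone of $w(y^+)$ meets the complement of $I$.
So this cone has an element above $g(y)$ in $\Lambda_{m'}$.
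Symmetrically, the cone of $w(y^-)$ has an element below $g(y)$.
The two cones are convex, and they are disjoint by Lemma~\ref{words}. Hence $w(y^-)<_{m'}w(y^+)$.

Write $j:=[\dom(y)]$. Then $y\cat1<_my\cat0$ iff $j<m$, while, by Lemma~\ref{words}, $w(y\cat1)<_{m'}w(y\cat0)$ iff $\pi_w(j)<m'$.
Every $j<k$ arises from some $y\supseteq r$. So the permutation $\pi_w$ maps $m$ onto $m'$, and $m=m'$.
\end{proof}

\begin{cor}\label{nbasis}
If $k>0$, then the least size of a basis for the $\kappa$-Aronszajn lines is $k+1$.
\end{cor}
\begin{proof}
By Lemma~\ref{enough}, $\{\Lambda_m\mid m\le k\}$ is a basis.
If a $\kappa$-Aronszajn line embeds into both $\Lambda_m$ and $\Lambda_{m'}$, then so does some $\Lambda_l$, and $m=l=m'$ by Lemma~\ref{needed}.
So every basis has at least $k+1$ members.
\end{proof}

\subsection{The ground model}

\begin{proof}[Proof of Theorem~B]
Force first with $\add(\kappa^+,1)$ and then with $\add(\kappa,1)$.
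The first step makes $2^\kappa=\kappa^+$, and it preserves the hypotheses of the theorem because it does not change $H_{\kappa^+}$.
The second step preserves all of this, since forcing twice with $\add(\kappa,1)$ is equivalent to forcing with it once.
If $\kappa=\aleph_2$, then it also adds a $\diamondsuit(S^2_1)$-sequence $\langle A_\delta\mid\delta\in S^2_1\rangle$.
Call the resulting model $V$, and force with $\mathbb P$ for $k:=n-1$.
By Corollaries \ref{closed}, \ref{onebasis} and \ref{nbasis}, $V[G]$ satisfies the main conclusion.

Suppose that $\kappa=\aleph_2$. A diamond sequence on $\kappa$ remains such after any $\kappa$-closed forcing.
So $\langle A_\delta\mid\delta\in S^2_1\rangle$ is a diamond sequence in the extension by $\mathbb R_{\kappa^+}$, and hence in the intermediate model $V[G]$.
To derive $\mho(S^2_1,\omega_1)$, fix $h:\omega_1\rightarrow\omega_1$ that takes every value cofinally often.
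If $\delta\in S^2_1$ and both $A_\delta$ and $S^2_1\cap\delta$ are cofinal in $\delta$,
choose a club $C_\delta\s\delta$ with increasing enumeration $\langle\gamma_j\mid j<\omega_1\rangle$
such that $\gamma_{j+1}\in S^2_1$ and $A_\delta\cap(\gamma_j,\gamma_{j+1})\neq\emptyset$ for all $j$.
Let $h_\delta$ take the value $h(j)$ on $(\gamma_j,\gamma_{j+1}]$, and the value $0$ outside these intervals.
For the remaining $\delta$, let $C_\delta$ be any club of order-type $\omega_1$, and let $h_\delta$ be constant.
Given a cofinal $A\s\omega_2$, any $\delta$ of the first kind with $A_\delta=A\cap\delta$ is as required.
\end{proof}

We now obtain the hypothesis of Theorem~B at $\aleph_2$ from a weakly compact cardinal.
The argument is a standard one, based on the following ingredient of Baumgartner's proof that $\pfa$ implies the tree property.

\begin{fact}[{\cite[\S7]{Bau84}}]\label{seal}
For every $\aleph_2$-Aronszajn tree $S$, there is a proper poset $\mathbb K(S)$ of size at most $2^{\aleph_2}$
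which adds a cofinal set $A\s\omega_2^V$ of order-type $\omega_1$ such that $\bigcup_{\xi\in A}S_\xi$ is the union of countably many antichains.
\end{fact}

\begin{lemma}\label{ground}
If $\kappa$ is weakly compact, then in some forcing extension $\kappa=\aleph_2=2^{\aleph_1}$, and $\add(\kappa,1)$ forces that there are no $\kappa$-Aronszajn trees.
\end{lemma}
\begin{proof}
Let $\mathbb S$ be the countable support iteration of length $\kappa$ that forces at stage $\alpha$ with the lottery sum of all proper posets of rank less than $\alpha+\omega$.
Then $\mathbb S$ is proper, has the $\kappa$-cc, and may be regarded as a subset of $V_\kappa$.
By density, it collapses all cardinals strictly between $\aleph_1$ and $\kappa$. So it forces $\kappa=\aleph_2=2^{\aleph_1}$.

Let $H*g$ be generic for $\mathbb S*\add(\kappa,1)$, and suppose that $S$ is a $\kappa$-Aronszajn tree in $V[H][g]$.
We may assume that its underlying set is $\kappa$ and that it has a name $\dot S\s V_\kappa$.
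Take a transitive $M\prec H_{\kappa^+}$ of size $\kappa$ with $V_\kappa,\mathbb S,\dot S\in M$,
and an elementary embedding $j:M\rightarrow N$ with critical point $\kappa$, where $N$ is transitive.
The first $\kappa$ stages of $j(\mathbb S)$ form $\mathbb S$, and $\dot S=j(\dot S)\cap V_\kappa\in N$.
So $S$ is an $\aleph_2$-Aronszajn tree in $N[H][g]$.

Up to isomorphism, one of the options at stage $\kappa$ of $j(\mathbb S)$ is $\add(\kappa,1)*\dot{\mathbb K}$,
where $\dot{\mathbb K}$ names $\mathbb K(\dot S)$ if $\dot S$ is $\aleph_2$-Aronszajn, and the trivial poset otherwise.
By forcing over $V[H][g]$, extend $H$ to an $N$-generic $H'\s j(\mathbb S)$ which takes this option and has $g$ as its first component.
Then $\bigcup g$ is a condition in $\add(j(\kappa),1)^{N[H']}$. Let $g'$ be a generic containing it.
Now $j$ lifts to an elementary embedding from $M[H][g]$ to $N[H'][g']$. In particular, $\omega_1$ is preserved in the latter model.
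The first $\kappa$ levels of $j(S)$ form $S$, so a node on level $\kappa$ of $j(S)$ determines a cofinal branch of $S$ in $N[H'][g']$.
This yields an uncountable chain in the countable union of antichains given by Fact~\ref{seal}, which is impossible.
\end{proof}

\begin{remark}\label{instances}
Here are three more situations in which Theorem~B applies.
\begin{enumerate}
\item $\pfa$ holds and $\kappa=\aleph_2$. Indeed, $\pfa$ implies $2^{\aleph_1}=\aleph_2$ and the tree property at $\aleph_2$, and it is preserved by $\aleph_2$-closed forcing \cite{KY04}.
Since no subsets of $\omega_1$ are added, Moore's five-element basis survives in the extension.
\item $\kappa$ is weakly compact and remains so after forcing with $\add(\kappa,1)$, as can be arranged (see \cite{Kun78}).
At an inaccessible cardinal, the density requirement on Aronszajn lines is automatic.
So, for $n=1$, \emph{all} linear orders of size $\kappa$ have a three-element basis, consisting of $\kappa$, its reverse, and $(T,\lex)$.
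\item $\kappa=\mu^+$, where $\mu$ is the supremum of an increasing $\omega$-sequence of supercompact cardinals that remain supercompact after forcing with $\add(\kappa,1)$.
Here $2^\mu=\mu^+$ by Solovay's theorem, and the tree property is given by \cite{MS96}.
\end{enumerate}
\end{remark}

\subsection{The lower bound}
Recall that $\square(\kappa)$ asserts the existence of clubs $C_\alpha\s\alpha$, for the limit ordinals $\alpha<\kappa$,
such that $C_\alpha\cap\delta=C_\delta$ whenever $\delta<\alpha$ is a limit point of $C_\alpha$,
and such that no club $C\s\kappa$ satisfies $C\cap\delta=C_\delta$ at all of its limit points $\delta<\kappa$.

\begin{fact}[Todor\v{c}evi\'c, {\cite[\S1]{Tod87}}]\label{square}
If a regular uncountable cardinal $\kappa$ is not weakly compact in $L$, then $\square(\kappa)$ holds.
\end{fact}

The next lemma adapts Todor\v{c}evi\'c's construction of a Countryman line from walks on ordinals \cite{Tod87}.

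\begin{lemma}\label{far}
If $\square(\kappa)$ holds, then there is a $\kappa$-Aronszajn line $K$ such that no linear order of size $\kappa$ embeds into both $K$ and its reverse.
\end{lemma}
\begin{proof}
Fix a $\square(\kappa)$-sequence, and let $C_{\alpha+1}:=\{\alpha\}$.
Define $\rho_2(\alpha,\alpha):=0$, and $\rho_2(\xi,\alpha):=\rho_2(\xi,\min(C_\alpha\setminus\xi))+1$ for $\xi<\alpha$.
Consider the tree $R:=\{\rho_2(\cdot,\alpha)\res\gamma\mid\gamma\le\alpha<\kappa\}$.
For every $t\in R$ and every nonzero limit $\delta\le\dom(t)$, there are $\eta<\delta$ and $n<\omega$ such that
\begin{equation}\tag{$\ddagger$}
t(\xi)=n+\rho_2(\xi,\delta)\quad\text{for all }\xi\in[\eta,\delta).
\end{equation}
This is proved for $t=\rho_2(\cdot,\alpha)$ by induction on $\alpha\ge\delta$.
If $C_\alpha\cap\delta$ is cofinal in $\delta$, then it equals $C_\delta$, and we may take $\eta=n=0$.
Otherwise, $\min(C_\alpha\setminus\xi)=\min(C_\alpha\setminus\delta)$ for all large $\xi<\delta$, and the induction hypothesis applies to this ordinal.

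By $(\ddagger)$, a node on a limit level is determined by an integer and a lower node. So, by induction on the levels, $R$ is a $\kappa$-tree.
Suppose that $d$ is a cofinal branch. By Fodor's lemma, there are $\eta$, $n$ and a stationary $Z\s\kappa$ such that $(\ddagger)$ holds for $d\res\delta$ whenever $\delta\in Z$.
As $\rho_2(\xi,\delta)=1$ iff $\xi\in C_\delta$, we get $C_\delta\setminus\eta=\{\xi\in[\eta,\delta)\mid d(\xi)=n+1\}$ for all $\delta\in Z$.
So, for $\delta<\delta'$ in $Z$, $\delta$ is a limit point of $C_{\delta'}$, and hence $C_{\delta'}\cap\delta=C_\delta$.
But then the club $\bigcup_{\delta\in Z}C_\delta$ contradicts the choice of our sequence.
By Lemma~\ref{treetoline}, $K:=(R,\lex)$ is a $\kappa$-Aronszajn line.

It remains to show that no injection $g:X\rightarrow R$ with $X\in[R]^\kappa$ is order-reversing.
For each nonzero limit $\delta<\kappa$, pick $s_\delta\in X$ such that both $s_\delta$ and $t_\delta:=g(s_\delta)$ have domain at least $\delta$.
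By $(\ddagger)$ and Fodor's lemma, there are a stationary $Z\s\kappa$, an ordinal $\eta<\min(Z)$ and an integer $l$ such that
$s_\delta\res\eta$ and $t_\delta\res\eta$ do not depend on $\delta\in Z$, and $t_\delta(\xi)=s_\delta(\xi)+l$ whenever $\delta\in Z$ and $\xi\in[\eta,\delta)$.
As $R$ has no cofinal branch, there are $\delta<\delta'$ in $Z$ with $s_\delta\res\delta\neq s_{\delta'}\res\delta$.
For all $\xi<\delta$,
$$t_\delta(\xi)-t_{\delta'}(\xi)=s_\delta(\xi)-s_{\delta'}(\xi).$$
Hence $s_\delta\lex s_{\delta'}$ iff $t_\delta\lex t_{\delta'}$, and $g$ is not order-reversing.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Given a weakly compact cardinal, apply Lemma~\ref{ground} and then Theorem~B with $n=1$.
Conversely, suppose that some $\aleph_2$-Aronszajn line embeds into all others.
The reverse of an $\aleph_2$-Aronszajn line is again one, so $\square(\omega_2)$ fails by Lemma~\ref{far}.
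By Fact~\ref{square}, $\aleph_2$ is weakly compact in $L$.
\end{proof}

\begin{remark}
We have not determined the exact strength of a basis of least size $n\ge2$ at $\aleph_2$.
It is at most a weakly compact cardinal by Lemma~\ref{ground} and Theorem~B, and at least a Mahlo cardinal, since by \cite{IR24} there can be no special $\aleph_2$-Aronszajn tree.
\end{remark}

\end{document}
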